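# Maker-Breaker is PSPACE-complete on hypergraphs of maximum degree 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Maker-Breaker game, two players alternately pick vertices of a hypergraph, and Maker tries to fill an edge. Galliot, Gravier and Sivignon [GGS] showed that the winner can be found in polynomial time when the edges have size at most 3. We study the dual parameter, the maximum degree, for which hardness was known from degree 5 onwards. We prove that the game is PSPACE-complete on linear hypergraphs of rank 4 and maximum degree 2. This determines its complexity under every pair of bounds on the rank and the degree. The reduction uses intersections of dangers, the tool of [GGS], to impose choices on Breaker. We deduce a dichotomy for uniform hypergraphs of bounded degree, and the PSPACE-completeness of the Toucher-Isolator game on graphs of maximum degree 4.

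## 1 Introduction

**Maker-Breaker games.** Two players, Maker and Breaker, alternately pick free vertices of a hypergraph $H$, with Maker starting. Maker wins if she gets every vertex of some edge, and Breaker wins otherwise. The problem MakerBreaker asks whether Maker has a winning strategy on a given hypergraph. It belongs to PSPACE, since a play has at most $|V(H)|$ moves.

**Our problem.** Two parameters measure how sparse a hypergraph is. The *rank* bounds the number of vertices in an edge, and the *maximum degree* bounds the number of edges containing a vertex. We ask at which maximum degree the game becomes hard.

Degree 1 is trivial: the edges are disjoint, so Maker wins exactly when one of them has size 1. Degree 2 contains a natural game on graphs. The players pick edges of a graph, and one of them tries to take all the edges at some vertex. This is the win-or-lose form of the Toucher-Isolator game [DKMS19].

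**Previous work.** The role of the rank is understood. Schaefer [Sch78] proved PSPACE-completeness for rank 11. This was lowered to 6 by Rahman and Watson [RW21], to 5 by Koepke [Koe25] and to 4 by Galliot [Gal25]. Rank 3 is solvable in polynomial time [GGS], which extends the result of Kutz [Kut05] for *linear* hypergraphs (those in which two edges share at most one vertex).

Less is known about the degree. Oijid [Oij25] proved PSPACE-completeness for rank 12 and maximum degree 5. We know of no smaller degree bound in the literature, so that degrees 2, 3 and 4 remained open. He also showed that quantified Boolean formulas can be evaluated in polynomial time when each variable occurs at most twice. One might therefore expect degree 2 to be tractable here as well.

**Our approach and results.** We show that degree 2 is already PSPACE-complete, even for linear hypergraphs of rank 4. Unless $\mathsf P=\mathsf{PSPACE}$, neither number can be lowered.

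The starting point is the idea behind [GGS]. A move by Maker activates a collection of *dangers*, and Breaker must answer in their intersection. There, this principle characterizes the positions that Breaker can defend. Here it serves to build a gadget, the *switch*, in which two dangers leave Breaker with a choice between two outputs. Maker can be sure of obtaining one of the outputs, but not a prescribed one. By placing switches throughout the construction, we ensure that a premature move by Maker gives Breaker the time to delete the one edge that matters.

Other ingredients are classical. The formula is encoded as in Generalized Geography [Sch78], the assembly from gates is in the spirit of constraint logic [HD09], and deviations from the intended play are punished by local strategies, as in [RW21, Koe25, Gal25].

Section 2 contains definitions and elementary facts. Section 3 introduces dangers and the switch, then states the main results. Section 4 studies the gadgets and assembles them. Section 5 proves the main results, and Section 6 concludes.

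## 2 Definitions and basics

### 2.1 Marked hypergraphs and the Maker-Breaker game

We describe positions as in [GGS]. Maker *marks* vertices. Breaker *deletes* vertices, together with all edges containing them.

**Definition 2.1.** A *marked hypergraph* is a finite hypergraph in which some vertices are marked. The other vertices are *free*. It is a *Maker win* if Maker, moving first, can force an edge to become fully marked, and a *Breaker win* otherwise.

We allow Breaker to pass. This does not change the outcome, since an extra move never harms him.

**Notation 2.2.** We write $H^{+x}$ for $H$ with $x$ marked and $H^{-y}$ for $H$ with $y$ deleted. For a set $X$, we obtain $H^{+X}$ by marking all vertices of $H$ that lie in $X$. We say that $H$ *withstands* $X$ if $H^{+X}$ is a Breaker win.

The following standard fact will be used without reference.

**Proposition 2.3** (Monotonicity, [GGS, Section 2.1.3]). *A Breaker win remains a Breaker win when vertices or edges are deleted, or when marked vertices are made free.*

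**Proposition 2.4** (Sharing). *Let the edges of $H$ be partitioned among subhypergraphs $G_1,\dots,G_t$, and assign each free vertex to one of them. If each $G_k$ withstands the set of vertices assigned to the others, then $H$ is a Breaker win.*

*Proof.* Breaker plays $t$ separate games. In the game on $G_k$, he regards the vertices assigned elsewhere as marked. These games have disjoint sets of free vertices. He answers each move in the game to which it belongs, following a winning strategy for that game. ∎

**Proposition 2.5** (Forced exchange). *If $H$ is a Breaker win and some edge has exactly two free vertices $x$ and $y$, then $H^{+x-y}$ is a Breaker win.*

*Proof.* Breaker has a winning answer to $x$, and every answer other than $y$ loses at once. ∎

In this situation we say that picking $x$ *forces* $y$.

### 2.2 Two basic structures

A *pairing* is a family of disjoint pairs of free vertices such that every edge contains a pair. A marked hypergraph with a pairing is a Breaker win: Breaker answers each vertex of a pair with the other one [HJ63].

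**Lemma 2.6.** *Suppose that, for every $k\ge1$, any $k$ edges of $H$ together contain at least $2k+1$ free vertices. Then $H$ withstands any single vertex.*

*Proof.* After one vertex is marked, any $k$ edges still contain at least $2k$ free vertices. Hall's theorem gives each edge two free vertices of its own, hence a pairing. ∎

The lemma applies in particular to a *chain*. By this we mean a sequence of edges with three free vertices each, in which consecutive edges share one free vertex and other pairs share none.

**Definition 2.7.** A *ring* consists of four edges whose sets of free vertices are
$$\{a_4,a_1\},\qquad \{a_1,b_2,a_2\},\qquad \{a_2,b_3,a_3\},\qquad \{a_3,b_4,a_4\},$$
where the seven vertices are distinct.

A ring has too few vertices for a pairing with one pair per edge. Breaker wins anyway, because he can delete two edges at once.

**Lemma 2.8.** *A ring is a Breaker win.*

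*Proof.* Breaker answers $a_1$ with $a_4$, and any other move with $a_1$. What remains is a chain of two edges in which at most one further vertex has been marked. Lemma 2.6 concludes. ∎

## 3 Dangers

### 3.1 Dangers and their intersection

**Definition 3.1** ([GGS]). A *danger at* a free vertex $x$ is a subhypergraph $D$ containing $x$ such that $D^{+x}$ is a Maker win.

**Proposition 3.2** ([GGS, Section 3.1]). *If Maker picks $x$, then Breaker loses unless his answer belongs to every danger at $x$.*

*Proof.* If his answer misses a danger $D$, then the new position contains the Maker win $D^{+x}$. ∎

We need one example. Three edges whose sets of free vertices are $\{a',a\}$, $\{a,s,b\}$, $\{b,b'\}$ form a Maker win. Indeed, Maker picks $a$, forcing $a'$, and then picks $b$, threatening both $s$ and $b'$. This is a short *nunchaku* in the terminology of [GGS].

### 3.2 Giving Breaker a choice: the switch

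We first explain informally what makes degree 2 difficult. A chain transmits a signal: once its first vertex is marked, Maker can travel along it by forcing moves. But she can also pick a vertex in the middle straight away. This creates a danger between that vertex and the start of the chain. Breaker has to answer there, and Maker continues from the middle. She thus skips whatever the first half was meant to check. With larger degrees, one can add edges that let Breaker neutralize both halves with one move. In degree 2, a vertex joining two edges has no room for this.

Our remedy is to let Breaker decide, at every stage, along which of two routes the signal continues. No single vertex further ahead is then certain to be reached.

**Definition 3.3.** The *switch* has input $i$, outputs $o_1,o_2$, and the following seven edges, where $j\in\{1,2\}$:
$$T=\{i,t_1,t_2\},\qquad S_j=\{t_j,m_j,s_j\},\qquad M=\{m_1,m_2,c\},$$
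$$R=\{c,r_1,r_2\},\qquad A_j=\{s_j,r_j,o_j,p_j\}.$$
Its vertices other than $i,o_1,o_2$ are *internal*. Among them, $t_1,t_2,m_1,m_2$ are called *central*.

The switch is symmetric under exchanging the indices 1 and 2.

**Lemma 3.4.** *Suppose that a position contains a switch in which only the input is marked, and that Maker is to move. She can play so that either she wins, or she marks an output and regains the move, Breaker having picked only internal vertices of the switch.*

*Proof.* Maker picks $c$. For each $j$, the edges $T,S_j,M$ now form a short nunchaku, so they were a danger at $c$. The free vertices common to these two dangers are the four central vertices. By Proposition 3.2 and symmetry, we may assume that Breaker picks $t_1$ or $m_1$.

- If he picks $t_1$, Maker picks $m_2$, forcing $m_1$, and then $s_2$, forcing $t_2$.
- If he picks $m_1$, Maker picks $t_2$, forcing $t_1$, and then $s_2$, forcing $m_2$.

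In both cases she goes on with $r_2$, forcing $r_1$, and $o_2$, forcing $p_2$. ∎

### 3.3 Statement of the main results

**Theorem 3.5.** MakerBreaker *is PSPACE-complete on linear hypergraphs of rank 4 and maximum degree 2.*

This completes the classification by rank and degree.

**Theorem 3.6.** *Let $k,\Delta\ge1$. On hypergraphs of rank at most $k$ and maximum degree at most $\Delta$,* MakerBreaker *is in* P *if $k\le3$ or $\Delta=1$, and is PSPACE-complete otherwise.*

For *$k$-uniform* hypergraphs, whose edges all have size $k$, a small degree can force a Breaker win. The next result says that the problem is hard as soon as this stops being the case.

**Theorem 3.7.** *Let $k\ge4$ and $\Delta\ge1$. Either every $k$-uniform hypergraph of maximum degree at most $\Delta$ is a Breaker win, or* MakerBreaker *is PSPACE-complete on this class. For $k=4$, the first case holds when $\Delta\le2$ and the second when $\Delta\ge3$.*

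In the Toucher-Isolator game, two players alternately pick edges of a graph, with Toucher starting. A vertex is *touched* if Toucher picks an edge incident to it.

**Theorem 3.8.** *Deciding whether Toucher can touch every vertex is PSPACE-complete on simple graphs of maximum degree 4. It is in* P *on graphs of maximum degree 3.*

## 4 Structural preliminaries

### 4.1 The gadgets

Besides the switch, we use the following gadgets.

| Gadget | Edges | Inputs | Outputs |
|---|---|---|---|
| source | $\{o,p\}$ | none | $o$ |
| splitter | $\{i,o_1,o_2\}$ | $i$ | $o_1,o_2$ |
| AND gate | $\{i_1,i_2,o,p\}$ | $i_1,i_2$ | $o$ |
| OR gate | $\{t_1,t_2\}$, $\{i_1,t_1,m_1,p_1\}$, $\{i_2,t_2,m_2,p_2\}$, $\{m_1,m_2,o\}$ | $i_1,i_2$ | $o$ |
| lever | $\{o_1,o_2\}$ | none | $o_1,o_2$ |
| goal | $\{i_1,i_2\}$ | $i_1,i_2$ | none |

The first four types are called *gates*. Inputs and outputs are *ports*, and all other vertices are *internal*. A gadget *owns* its internal vertices and its outputs.

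Every gadget is linear and has rank at most 4. Within a gadget, ports have degree 1 and internal vertices have degree at most 2.

We begin with what Maker can do.

**Lemma 4.1.** *Let $G$ be a gadget other than the goal. Suppose that no vertex of $G$ has been deleted, that no vertex it owns is marked, and that all its inputs are marked (one suffices for an OR gate). If Maker is to move, she can* cross *$G$: either she wins, or she marks an output of $G$ and regains the move.*

*For a splitter or a lever, she chooses the output and Breaker picks the other one. For every other gadget, Breaker picks only internal vertices of $G$.*

*Proof.* For the switch, this is Lemma 3.4. In a source, splitter, AND gate or lever, the only edge has two free vertices, so picking an output forces the other free vertex. In an OR gate with $i_1$ marked, Maker picks $t_1,m_1,o$, forcing $t_2,p_1,m_2$ in turn. The case of $i_2$ is symmetric. ∎

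The next two lemmas describe what Breaker can do.

**Lemma 4.2.**

(a) *Every gate withstands the set of all its inputs.*

(b) *A splitter withstands any one vertex, and an AND gate withstands any two vertices.*

(c) *An OR gate withstands any one vertex of $\{o,m_1,m_2,p_1,p_2\}$.*

(d) *For an OR gate, (a) and (c) remain true after one of $t_1,t_2$ is marked and the other is deleted.*

*Proof.* In (b), and in (a) for gates other than OR, the only edge keeps two free vertices. An OR gate with both inputs marked is a ring, so Lemma 2.8 completes (a).

For (c), we give pairings. If $o$ is marked, take
$$\{t_1,t_2\},\quad\{i_1,p_1\},\quad\{i_2,p_2\},\quad\{m_1,m_2\}.$$
If $m_1$ is marked, take
$$\{t_1,t_2\},\quad\{i_1,p_1\},\quad\{i_2,p_2\},\quad\{m_2,o\}.$$
If $p_1$ is marked, take
$$\{t_1,t_2\},\quad\{i_1,m_1\},\quad\{i_2,p_2\},\quad\{m_2,o\}.$$
The remaining cases are symmetric. Finally, (d) follows from Proposition 2.5 applied to the edge $\{t_1,t_2\}$. ∎

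**Lemma 4.3.** *Let $G$ be a switch and let $j\in\{1,2\}$.*

(a) *For every vertex $z\ne t_j$, the hypergraph $G^{-t_j}$ withstands $\{i,o_j,z\}$.*

(b) *For every central vertex $z$, there is $y\in\{t_1,t_2\}\setminus\{z\}$ such that $G^{-y}$ withstands $\{i,o_1,o_2,z\}$.*

(c) *$G$ withstands $\{i,o_j\}$.*

(d) *$G$ withstands any one internal vertex that is not central.*

*Proof.* By symmetry, assume $j=1$. Deleting $t_1$ removes $T$ and $S_1$. With $o_1$ marked, the remaining edges have the following free vertices:
$$S_2:\{t_2,m_2,s_2\},\qquad M:\{m_1,m_2,c\},\qquad R:\{c,r_1,r_2\},$$
$$A_1:\{s_1,r_1,p_1\},\qquad A_2:\{s_2,r_2,o_2,p_2\}.$$
Their intersection graph is the cycle $S_2,M,R,A_2$, with $A_1$ attached to $R$.

(a) Take $k$ of these five edges. If they do not include the whole cycle, then at most $k-1$ vertices are shared between them, so they contain at least $3k-(k-1)=2k+1$ free vertices. If they include the cycle, then $k$ vertices are shared. But $A_2$ is then among them, so they contain $3k+1-k=2k+1$ free vertices. Lemma 2.6 applies.

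(b) By symmetry, assume $z\in\{t_2,m_1\}$, and take $y=t_1$. Once $o_2$ and $z$ are marked, the edges $S_2,M,R,A_2$ form a ring. This ring does not use $s_1$ or $p_1$, which form a pair for $A_1$. Lemma 2.8 and Proposition 2.4 conclude.

(c) If Maker picks $z\ne t_1$, Breaker picks $t_1$ and wins by (a). If she picks $t_1$, he picks $t_2$ and wins by (b).

(d) Let $z$ be the marked vertex. If $z\in\{s_1,s_2\}$, then $T,S_1,M,S_2$ form a ring. The three other edges have the pairs $\{r_1,r_2\}$, $\{o_1,p_1\}$, $\{o_2,p_2\}$, which avoid this ring.

Otherwise, $z\in\{c,r_1,r_2,p_1,p_2\}$. Split the edges into $\{T,S_1,M,S_2\}$ and $\{A_1,R,A_2\}$. Assign $s_1,s_2$ to the first part and $c$ to the second. With $c$ marked, the first part is a ring. With $s_1,s_2$ marked, the second part is a chain, which withstands $z$ by Lemma 2.6. Proposition 2.4 concludes. ∎

Item (c) is the property announced in Section 3.2. Even when the input is marked, Breaker can afford to leave a move on one output unanswered.

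### 4.2 The hypergraph of a formula

Let
$$\Psi=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$$
be a quantified Boolean formula whose clauses are nonempty. Deciding whether $\Psi$ is true is PSPACE-complete [SM73]. We may assume $Q_1=\exists$ and $m\ge2$.

We first describe an acyclic network of *stations* and *steps*. The stations are:

- $X_1^0$, and $X_k^0,X_k^1$ for $2\le k\le n$;
- $C_1,\dots,C_m$, one for each clause;
- $D_2,\dots,D_{m-1}$, where we also write $D_m$ for $C_m$;
- two final stations $F_1,F_2$.

Each step leaves one station and has **two distinct destinations**. It may have a *guard*, which is either $\mathrm{spend}(\ell)$ or $\mathrm{check}(\ell)$ for a literal $\ell$. The steps are as follows.

- From $X_k^b$, there is a step *setting $x_k=v$* for each $v\in\{0,1\}$ if $Q_k=\exists$, and only for $v=b$ if $Q_k=\forall$. Its guard is $\mathrm{spend}(\ell)$, where $\ell\in\{x_k,\neg x_k\}$ is the literal that $v$ makes false. Its destinations are $X_{k+1}^0,X_{k+1}^1$ if $k<n$, and $C_1,D_2$ if $k=n$.
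- From $D_k$, for $2\le k<m$, there is one unguarded step, with destinations $C_k,D_{k+1}$.
- From $C_k$, there is one step for each literal $\ell$ of the clause. Its guard is $\mathrm{check}(\ell)$ and its destinations are $F_1,F_2$.

In the intended play, Maker chooses the steps and Breaker chooses the destinations. A literal that has been spent cannot be checked.

We connect gadgets by identifying an output of one with an input of another. A *splitter tree* is a binary tree of splitters leading from one vertex, its root, to a prescribed set of leaves. An *OR tree* is a binary tree of OR gates leading from a prescribed set of leaves to its root. A tree with one leaf has no gadgets, and its leaf is its root.

**Definition 4.4.** The hypergraph $H(\Psi)$ is built as follows.

1. Each literal $\ell$ has a lever. Its two outputs are the inputs of two *memory switches*, named $\mathrm{spend}(\ell)$ and $\mathrm{check}(\ell)$.
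2. Each unguarded step has one *step switch*. Each guarded step has two AND gates, numbered 1 and 2, and the output of each is the input of a separate step switch. The two outputs of a step switch are associated with the two destinations of its step, one with each.
3. Each station $P$ has a vertex $w_P$. For $P=X_1^0$, it is the output of a source. For any other $P$, it is the root of an OR tree whose leaves are the outputs associated with $P$.
4. If $P$ is not final, then $w_P$ is also the root of a splitter tree. Its leaves are the inputs $i_1$ of the AND gates of the guarded steps leaving $P$, and the inputs of the switches of the unguarded steps leaving $P$.
5. The output $o_j$ of a memory switch is the root of a splitter tree. Its leaves are the inputs $i_2$ of the AND gates numbered $j$ of the steps guarded by that switch. If there is no such step, the output is left unconnected.
6. There is one goal, with inputs $w_{F_1}$ and $w_{F_2}$.

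No vertex is marked at the start. Each vertex is owned by exactly one gadget, and the connections between gadgets form an acyclic directed graph. Each port lies in at most two gadgets, and two gadgets share at most one port. Hence $H(\Psi)$ is linear, of rank 4 and of maximum degree 2. It can be built in polynomial time.

## 5 Proofs of the main results

### 5.1 Proofs of Theorems 3.5–3.8 assuming Lemma 5.1

The main work lies in the following lemma, which is proved in Section 5.2.

**Lemma 5.1.** *If $\Psi$ is false, then $H(\Psi)$ is a Breaker win.*

*Proof of Theorem 3.5.* It remains to show that Maker wins when $\Psi$ is true. She crosses the source, marking $w_{X_1^0}$, and then travels through the network.

Suppose that she has marked $w_P$ for a non-final station $P$. She chooses a step leaving $P$. At the stations $X_k^b$, she sets the existential variables according to a winning strategy for $\Psi$. Thus all clauses are satisfied once $x_n$ is set. At a clause station, she chooses a true literal.

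If the step is unguarded, she reaches the input of its switch through the splitter tree of $P$. If it is guarded, she first crosses the lever towards the memory switch named by the guard. She crosses that switch and obtains some output $o_j$. She then crosses splitters from $o_j$ and from $w_P$ to mark both inputs of the AND gate numbered $j$, and crosses that gate.

In both cases she crosses a step switch, obtains the output associated with some destination $P'$, and crosses OR gates until $w_{P'}$ is marked.

We check that Lemma 4.1 applies each time. No station is visited twice. No lever is used twice either, because she spends false literals and checks one true literal. So no gadget is crossed twice. Breaker picks only internal vertices of crossed gadgets and unused outputs of crossed splitters and levers. If such an output is connected, it is an input of a splitter, an AND gate or a switch. Maker never crosses that gadget, since her route uses all inputs of the gadgets of these types that it meets.

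Eventually Maker marks one input of the goal and has the move. The other input is not an output of a splitter or a lever, so it is free. She picks it and wins. ∎

*Proof of Theorem 3.6.* The case $\Delta=1$ was settled in the introduction. For $k\le3$, we use the theorem of [GGS] that MakerBreaker is in P on hypergraphs of rank 3. All other cases follow from Theorem 3.5. ∎

*Proof of Theorem 3.7.* Suppose that some $k$-uniform hypergraph of maximum degree at most $\Delta$ is a Maker win. Then $\Delta\ge2$.

Repeatedly choose a vertex of degree at least 2 and replace it, in one of its edges, by a new vertex. This process ends with disjoint edges, which form a Breaker win. Let $G$ be the first Breaker win in the sequence, and let $v$ be the new vertex introduced at that step. Then $G^{+v}$ is a Maker win, since Maker can follow her strategy for the preceding hypergraph. So $G$ is a danger at $v$, and $v$ has degree 1 in $G$.

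Given $H$ as in Theorem 3.5, enlarge each edge to size $k$ by adding copies of $v$, each taken from a separate copy of $G$. The resulting hypergraph is $k$-uniform and has maximum degree at most $\Delta$.

If $H$ is a Breaker win, then so is the new hypergraph, by Proposition 2.4 with each copy of $v$ assigned to its copy of $G$. If $H$ is a Maker win, Maker first picks the copies of $v$ one by one. By Proposition 3.2, Breaker must answer each in the corresponding copy of $G$. She then wins on $H$.

Finally, in a 4-uniform hypergraph of maximum degree 2, any $s$ edges contain at least $2s$ vertices, so Hall's theorem gives a pairing. Knox [Kno12] constructed a 4-uniform Maker win of maximum degree 3. ∎

*Proof of Theorem 3.8.* Isolator is Maker in the hypergraph whose vertices are the edges of the graph and whose edges are the stars of its vertices. For maximum degree 3, this hypergraph has rank 3. We apply [GGS] after each possible first move of Toucher.

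For hardness, let $K$ be the complete graph on $\{u,v,a,b,c\}$ minus the edge $uv$. Toucher can touch all of $K$ as the second player. Indeed, by symmetry Isolator starts with $ua$ or $ab$. Toucher answers $ub$ and then uses the pairs $\{vb,vc\}$, $\{va,ac\}$, $\{uc,bc\}$.

Given $H=H(\Psi)$, form a graph with one node for each edge of $H$. Each vertex of degree 2 in $H$ becomes a graph edge between the two corresponding nodes. Each vertex of degree 1 becomes a graph edge from the corresponding node to the vertex $u$ of a new copy of $K$. This graph is simple because $H$ is linear, and it has maximum degree 4.

Suppose that Isolator starts. If $H$ is a Maker win, she wins by playing on $H$. Otherwise Toucher wins by playing separately on $H$ and on each copy of $K$. To let Toucher start, add a component consisting of a single edge, which he must pick first. ∎

### 5.2 Proof of Lemma 5.1

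Assume that $\Psi$ is false. Breaker keeps a set $K$ of *conceded* ports, which he treats as lost whether or not Maker has picked them. We describe the positions he maintains and the rules he follows. We then show that any move not covered by the rules loses for Maker, and that the rules never concede an input of the goal.

From now on, a gadget means its current state, including all marks and deletions.

#### 5.2.1 Regular positions

A gate is *open* if it is the source, a splitter or AND gate with all inputs in $K$, or an OR gate with at least one input in $K$. Otherwise it is *closed*. A lever is *live* if its edge has not been deleted. Each switch is labelled *fresh* or *used*.

**Definition 5.2.** A position with Maker to move is *regular* if the following hold.

- **(R1)** Every marked port is in $K$.
- **(R2)** An open gate has all its outputs in $K$, and withstands the set of its inputs.
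- **(R3)** A closed gate has no output in $K$. No vertex it owns is marked, except that in an OR gate one of $t_1,t_2$ may be marked if the other is deleted.
- **(R4)** A fresh switch has no output in $K$, and no vertex it owns is marked.
- **(R5)** A used switch withstands the set consisting of its input and its outputs outside $K$.
- **(R6)** A live lever has no output in $K$.

Deleting vertices preserves all these properties. By Lemmas 4.2(a), 4.2(d) and 4.3(c), they imply:

$(\ast)$ *In a regular position, every gadget other than the goal withstands the set of all its inputs.*

To *update* $K$ means to add the outputs of open gates, repeatedly, until nothing changes. By $(\ast)$, a gate that becomes open satisfies (R2). At the start, all switches are fresh and $K$ is obtained by updating the empty set. This position is regular.

#### 5.2.2 Breaker's rules

Suppose that Maker picks $z$ in a regular position, and let $G$ be the gadget owning $z$. Breaker answers as follows. He passes if the prescribed vertex is already deleted.

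1. *$G$ is an open gate, or $G$ is a used switch and $z$ is not an output outside $K$.* He follows a winning strategy for the local game given by (R2) or (R5), passing if that game has no free vertex left.
2. *$G$ is a closed OR gate and $z\in\{t_1,t_2\}$.* He picks the other of these two vertices.
3. *$G$ is a live lever.* He picks its other output and adds $z$ to $K$.
4. *$G$ is a fresh switch and $z$ is central.* He picks the vertex $y$ of Lemma 4.3(b). The switch becomes used.
5. *$G$ is a fresh switch, $z$ is internal but not central, and the input of $G$ is in $K$.* He chooses $j\in\{1,2\}$, picks $t_j$, and adds $o_{3-j}$ to $K$. The switch becomes used.
6. *$G$ is a fresh memory switch whose lever is live, and $z$ is internal but not central.* He picks the input of $G$, which deletes the lever's edge, and adds both outputs of $G$ to $K$. The switch becomes used.

He then updates $K$. By (R6), Rules 5 and 6 cannot both apply. The choice of $j$ in Rule 5 is specified in Section 5.2.4.

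**Claim 1.** *Each rule leads to a regular position.*

*Proof.* Rule 1 preserves (R2) or (R5) by construction, and if $z$ is a port then it is already in $K$. Rule 2 creates the exception allowed in (R3). After Rule 3, the lever is no longer live and the newly marked port is in $K$. For Rules 4, 5 and 6, the switch satisfies (R5) by Lemma 4.3(b), (a) and (d) respectively. In the last case its input has been deleted, so marking the input has no effect. The update restores (R2) and (R3). ∎

#### 5.2.3 Premature moves

A move is *premature* if none of the six rules applies to it.

**Claim 2.** *Suppose that the position is regular, that no input of the goal is in $K$, and that Maker makes a premature move $z$. Then Breaker wins by deleting the goal.*

*Proof.* By (R1), neither input of the goal was marked before this move. So Breaker can pick an input other than $z$, unless the goal is already deleted. We show that the resulting position is a Breaker win.

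We visit some gadgets, starting with the owner of $z$ and moving backwards along connections. Each visited gadget $G$ has one *exposed* vertex $u$ that it owns, with $u=z$ for the first gadget. We choose a set $B(G)$ of inputs of $G$, disjoint from $K$, such that
$$G\text{ withstands the set consisting of }u\text{ and all its inputs outside }B(G).\tag{1}$$
We then visit the owner of each vertex of $B(G)$, with that vertex exposed. The choices are as follows.

| $G$ and $u$ | $B(G)$ | Reason for (1) |
|---|---|---|
| lever that is not live | $\varnothing$ | it has no edge |
| used switch, $u$ an output outside $K$ | $\varnothing$ | (R5) |
| fresh switch, $u$ an output | $\varnothing$ | Lemma 4.3(c) |
| fresh switch, $u$ internal and not central, input outside $K$ | its input | Lemma 4.3(d) |
| closed splitter | its input | Lemma 4.2(b) |
| closed AND gate | one input outside $K$ | Lemma 4.2(b) |
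| closed OR gate, $u\notin\{t_1,t_2\}$ | both inputs | Lemma 4.2(c), (d) |

The table covers the first gadget because $z$ is premature. Every later exposed vertex is an output outside $K$, so its owner is a closed gate, a switch or a lever. A lever can only be reached from a memory switch through the fourth line, which applies only to the first gadget. That lever is not live, as Rule 6 would otherwise have applied. So the table covers all later gadgets too.

No gadget is visited twice. Indeed, the visit stops at every switch reached through an output, and it follows a single path until it meets an OR gate. The inputs of an OR gate come from OR gates of the same tree or from step switches. The leaves of one OR tree belong to distinct switches, because the two destinations of a step are distinct. Acyclicity excludes a return to an earlier gadget of the path.

Now assign each free vertex of a set $B(G)$ to $G$, and every other free vertex to its owner. The vertices of the sets $B(G)$ are not marked: they lie outside $K$, and they differ from $z$ by acyclicity.

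Consider a visited gadget $G$. The only vertex it owns that has been newly marked or assigned elsewhere is its exposed vertex. Its inputs in $B(G)$ are assigned to it or deleted. So (1) is the condition required in Proposition 2.4.

A gadget that was not visited keeps all the free vertices it owns. It withstands all its inputs by $(\ast)$, which also covers the case where $z$ is one of those inputs. The goal has been deleted. Proposition 2.4 therefore shows that the position is a Breaker win. ∎

#### 5.2.4 Finishing the proof

It remains to specify the choices in Rule 5, so that no input of the goal is ever conceded. Say that a station $P$ is *reached* if $w_P\in K$. A step switch *fires* when Rule 5 is applied to it. A station other than $X_1^0$ is reached only when a step switch fires and Breaker concedes the output associated with that station.

For memory switches, Breaker chooses $j$ arbitrarily. For step switches, he builds an assignment $\sigma$ using a winning strategy of the universal player in $\Psi$.

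- The first time a switch fires for a step setting $x_k=v$, he puts $\sigma(x_k)=v$.
- Let $k<n$. If $Q_{k+1}=\forall$, let $b$ be the value that the universal strategy gives to $x_{k+1}$ after $\sigma(x_1),\dots,\sigma(x_k)$. Otherwise let $b=0$. Whenever a switch of a step setting $x_k$ fires, he concedes the output associated with $X_{k+1}^b$.
- Once $\sigma(x_n)$ is defined, he fixes a clause $C_h$ that $\sigma$ falsifies. Whenever a switch fires for a step setting $x_n$ or leaving some $D_k$ with $k<m$, he concedes the output leading towards $C_h$.

These instructions are well defined. A step switch can fire only after the station its step leaves has been reached, so the variables receive their values in order. At most one of $X_k^0,X_k^1$ is reached, so each universal variable gets the value prescribed by the strategy. Hence the clause $C_h$ exists, and it is the only clause station that can be reached.

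**Claim 3.** *For each literal $\ell$, at most one of the switches $\mathrm{spend}(\ell)$ and $\mathrm{check}(\ell)$ ever has an output in $K$.*

*Proof.* A memory switch gets an output in $K$ only through Rule 5 or Rule 6. Rule 5 requires that Rule 3 was applied earlier to its input. Thus, in either case, some application of Rule 3 or Rule 6 in favour of this switch found the lever live and deleted its edge. This can happen only once for each lever. ∎

**Claim 4.** *No input of the goal is ever in $K$.*

*Proof.* Otherwise, a switch fires for some step leaving $C_h$, with guard $\mathrm{check}(\ell)$ for a literal $\ell$ of $C_h$. The AND gate before this switch is open, so an output of $\mathrm{check}(\ell)$ is in $K$.

The literal $\ell$ is false under $\sigma$. So the step that defined the value of its variable has guard $\mathrm{spend}(\ell)$. When the switch of that step fired, its AND gate was open, so an output of $\mathrm{spend}(\ell)$ is in $K$. This contradicts Claim 3. ∎

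Breaker follows the six rules for as long as they apply. By Claim 1, the position is regular before each of Maker's moves. By $(\ast)$, (R1) and Claim 4, every edge then has at least two free vertices, so Maker's move does not fill an edge. If she never makes a premature move, she therefore loses. If she makes one, Breaker wins by Claims 2 and 4. This proves Lemma 5.1. ∎

## 6 Conclusion

MakerBreaker is PSPACE-complete on linear hypergraphs of rank 4 and maximum degree 2. Together with the algorithm of Galliot, Gravier and Sivignon for rank 3, this settles its complexity for all bounds on the rank and the degree. In the language of formulas, the unordered CNF game is PSPACE-complete on positive 4-CNF formulas in which each variable occurs at most twice, although the ordered game with two occurrences per variable is tractable [Oij25].

Our construction is not planar, and we do not know the complexity of the Toucher-Isolator game on planar graphs. It would also be interesting to locate the degree threshold in the Maker-Maker and Avoider-Enforcer conventions. Finally, Theorem 3.7 reduces the classification of uniform hypergraphs to an extremal question: what is the least maximum degree of a $k$-uniform Maker win?
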